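\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=29mm]{geometry}
\usepackage{microtype}
\usepackage[authoryear,round]{natbib}
\setcitestyle{aysep={},notesep={, }}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\Pcal}{\mathcal P}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Ucal}{\mathcal U}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\Hess}{Hess}
\numberwithin{equation}{section}

\title[Unique Fr\'echet means force convexity]{Unique Fr\'echet means force convexity:\\ a converse to Cartan's theorem}
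\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Cartan, centers of mass are unique on simply connected manifolds of nonpositive curvature. We determine all complete Riemannian manifolds on which they are unique. Every probability measure with finite second moment has a unique Fr\'echet mean if and only if every triple of points has one, and this holds if and only if the manifold is simply connected and has no focal points. For Alexandrov spaces without boundary and for straight spaces, the corresponding condition is uniqueness of geodesics together with convexity of all distance functions. When it fails, every measure can be given several means by adding three atoms of arbitrarily prescribed weights. Measures with nonunique means are therefore either absent or dense in total variation. In particular, Teichm\"uller spaces of complex dimension at least two contain triples with several means. The results extend to exponents $1<p<\infty$. A second argument, of minimax type, gives necessary and sufficient conditions for uniqueness in arbitrary proper metric spaces.
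\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $(Q,d)$ is a \emph{proper} metric space, meaning that closed balls are compact, and $d_y:=d(\cdot,y)$. Write $\Mcal_2(Q)$ for the finite Borel measures with finite second moment, including the zero measure, and $\Pcal_2(Q)$ for the probability measures among them. The \emph{Fr\'echet function} of $\mu\in\Mcal_2(Q)$ and its set of \emph{Fr\'echet means} \citep{Fre48} are
\[
 F_\mu(x):=\int_Q d(x,y)^2\,d\mu(y),\qquad B(\mu):=\argmin_{x\in Q}F_\mu(x).
\]
For $\mu\ne0$ the set $B(\mu)$ is nonempty and does not change when $\mu$ is rescaled. The means of a sample $y_1,\dots,y_N$ are those of $\delta_{y_1}+\dots+\delta_{y_N}$. We put
\[
 \Ucal:=\{\mu\in\Pcal_2(Q):\#B(\mu)=1\},\qquad \Ncal:=\Pcal_2(Q)\setminus\Ucal,
\]
and use on $\Pcal_2(Q)$ the quadratic Wasserstein distance $W_2$ and the total variation distance $\sup_A|\mu(A)-\nu(A)|$.

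Two questions arise whenever a mean is used to summarize data in $Q$. On which spaces is it always unique? On the remaining spaces, is there any distribution whose mean stays unique under contamination? \citet{Car28} gave a sufficient condition for the first: $Q$ is a complete simply connected manifold of nonpositive curvature. \citet{HL26} answered the second in the negative for noncontractible Alexandrov spaces. We answer both questions for the following spaces, of dimension at least one:
\begin{equation}\label{eq:setup}
\left\{\begin{array}{l}
 \text{(a) \emph{complete connected Riemannian manifolds without boundary;}}\\[2pt]
 \text{(b) \emph{complete finite-dimensional Alexandrov spaces of curvature}}\\
 \phantom{\text{(b) }}\text{\emph{bounded below, without boundary;}}\\[2pt]
 \text{(c) \emph{straight spaces.}}
\end{array}\right.
\end{equation}
In metric statements, a geodesic is a minimizing curve of constant speed. A \emph{straight space} is a proper, uniquely geodesic, nonbranching metric space that is a topological manifold without boundary, cf.\ \citet{Bus55}. Here \emph{nonbranching} means that two geodesics of equal length with a common nontrivial initial segment coincide. The spaces in (a) and (b) are also proper, geodesic and nonbranching. Examples of (c) are finite-dimensional strictly convex normed spaces, Hilbert geometries of strictly convex domains, and Teichm\"uller spaces.

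A Riemannian manifold has \emph{no focal points} if, along every geodesic line, each nontrivial normal Jacobi field $J$ with $J(0)=0$ satisfies $\langle J'(r),J(r)\rangle>0$ for all $r>0$. This condition is strictly weaker than nonpositive curvature and strictly stronger than the absence of conjugate points \citep{Gul75}.

\begin{maintheorem}\label{thm:main}
Under Setup \eqref{eq:setup}, the following are equivalent.
\begin{enumerate}
\item[(i)] Every $\mu\in\Pcal_2(Q)$ has a unique Fr\'echet mean.
\item[(ii)] Every sample of three points has a unique Fr\'echet mean.
\item[(iii)] $Q$ is uniquely geodesic, and $d_y$ is convex along every geodesic for every $y\in Q$.
\end{enumerate}
For Riemannian manifolds, they are also equivalent to:
\begin{enumerate}
\item[(iv)] $Q$ is simply connected and has no focal points.
\end{enumerate}
\end{maintheorem}

That (iv) implies (iii) and (i) is classical, see \citet{OS76} and \citet{Esc77} for convexity in manifolds without focal points. The new assertion is that (ii) implies (iii). Three points cannot be replaced by two. We deduce this implication from a statement about contamination of an arbitrary measure.

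\begin{maintheorem}\label{thm:outliers}
Under Setup \eqref{eq:setup}, suppose that condition \textup{(iii)} of Theorem~\ref{thm:main} fails. Let $\mu\in\Mcal_2(Q)$ and $w_1,w_2,w_3>0$ be arbitrary. Then there is no continuous map $s:Q^3\to Q$ with
\begin{equation}\label{eq:selection}
 s(y_1,y_2,y_3)\in B(\mu+w_1\delta_{y_1}+w_2\delta_{y_2}+w_3\delta_{y_3})\qquad\text{for all }y_1,y_2,y_3\in Q.
\end{equation}
In particular, one of these measures has at least two means.
\end{maintheorem}

Thus a single failure of convexity, however slight, allows three outliers to make the mean of any data set ambiguous. It follows that $\Ncal$ is either empty or dense in total variation (Corollary~\ref{cor:dichotomy}).

Our last main result allows boundary, branching and arbitrary topology. Call $Q$ \emph{extendable} if for all $x\neq z$ some ray, that is, an isometric copy of $[0,\infty)$, starts at $x$ and passes through $z$. Convexity of a set of measures always refers to mixtures.

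\begin{maintheorem}\label{thm:metric}
For every proper metric space $Q$, the following are equivalent.
\begin{enumerate}
\item[(i)] Every $\mu\in\Pcal_2(Q)$ with full support has a unique Fr\'echet mean.
\item[(ii)] $\Ucal$ contains a convex $W_2$-dense subset of $\Pcal_2(Q)$.
\item[(iii)] For all $x_0,x_1\in Q$ there is $m\in Q$ with
\begin{equation}\label{eq:criterion}
 2\,d(m,y)^2\le d(x_0,y)^2+d(x_1,y)^2\qquad\text{for all }y\in Q.
\end{equation}
\end{enumerate}
If $Q$ is extendable, they are also equivalent to each of the following.
\begin{enumerate}
\item[(iv)] There are $\mu\in\Pcal_2(Q)$ and $0<\varepsilon\le1$ such that $(1-\varepsilon)\mu+\varepsilon\eta\in\Ucal$ for every finitely supported probability measure $\eta$.
\item[(v)] All $x_0,x_1\in Q$ have a midpoint $m$ with
\begin{equation}\label{eq:convex}
 2\,d(m,y)\le d(x_0,y)+d(x_1,y)\qquad\text{for all }y\in Q.
\end{equation}
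\end{enumerate}
\end{maintheorem}

For compact $Q$, the strict form of \eqref{eq:criterion} characterizes uniqueness for \emph{all} measures. More generally, Proposition~\ref{prop:mixtures} characterizes the compact mixture families, and the compact supports, that guarantee unique means.

The proof of Theorem~\ref{thm:outliers} in Section~\ref{sec:outliers} uses no derivatives. If $d_z$ fails to be convex on a segment, then the defect of $d_y^2$ on that segment grows without bound as $y$ recedes behind $z$. So the midpoint cannot be the mean of a measure with an atom at $y$, unless the other atoms compensate. A degree argument shows that a continuous selection can nevertheless be steered to the midpoint by two further atoms. When these are very distant, they lie almost on the line through the segment, and the triangle inequality bounds what they can compensate. Section~\ref{sec:metric} proves Theorem~\ref{thm:metric}, and Section~\ref{sec:examples} treats sharpness, Teichm\"uller spaces and exponents other than two.

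The closest earlier work is \citet{HL26}. They prove that $\Ncal$ is dense, in $W_2$ and in total variation, on noncontractible Alexandrov spaces. From them we take the idea of moving one atom and joining it to the mean by a homotopy along unique geodesics. Their obstruction, like that of \citet{EGH62} to continuous symmetric means, disappears on contractible spaces. For spaces without boundary, Theorem~\ref{thm:outliers} replaces noncontractibility by the necessary and sufficient hypothesis for density in total variation. It does not contain their whole result: they need only one atom, allow boundary, and obtain $W_2$-density, whereas our outliers may be very far away.

Three other lines of work are related. First, uniqueness is known under upper curvature bounds: globally in CAT(0) spaces \citep{Stu03}, and for measures supported in suitable balls by \citet{Kar77}, \citet{Ken90}, \citet{Afs11} and \citet{Yok16}; see \citet{BBS26} for recent quantitative results. On manifolds, almost every sample has a unique mean \citep{AM14}, so the bad triples of Theorem~\ref{thm:main} form a null set.

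Second, the converse statements known to us start from quantitative hypotheses. Nonpositive curvature is characterized by the variance inequality \citep{Stu03} and by displacement convexity of the variance \citep{KP20}. Theorem~\ref{thm:main} assumes uniqueness alone.

Third, means are nearest points in the set of Dirac measures in Wasserstein space, whose reach was studied by \citet{CCS24}. Theorem~\ref{thm:main} says when this reach is infinite. It is thus an analogue of the theorem of \citet{Mot35} that closed Euclidean sets with unique nearest points are convex. The principle behind Proposition~\ref{prop:mixtures}, that uniqueness of minimizers yields a minimax equality, is due to Ricceri; see \citet{Ric17}. Condition \eqref{eq:criterion} is convexity in the sense of \citet{Fan53}, and \eqref{eq:convex} says that $m$ is an expectation of $\frac12(\delta_{x_0}+\delta_{x_1})$ in the sense of \citet{Dos49}.

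\section{Atoms, degree, and extension of geodesics}\label{sec:prelim}

Since $F_\mu(x)=W_2(\mu,\delta_x)^2$ for $\mu\in\Pcal_2(Q)$, the map $(x,\mu)\mapsto F_\mu(x)$ is continuous. The first lemma is standard, cf.\ \citet[Lemma~2.1]{HL26}.

\begin{lemma}\label{lem:continuity}
On every proper metric space, the map $\mu\mapsto\bar\mu$ sending $\mu\in\Ucal$ to its mean is $W_2$-continuous.
\end{lemma}

\begin{proof}
Let $\mu_k\to\mu$ in $\Ucal$ and fix $x\in Q$. The triangle inequality for $W_2$ gives $d(x,\bar\mu_k)\le2F_{\mu_k}(x)^{1/2}$, so the means $\bar\mu_k$ are bounded. By joint continuity, each of their cluster points minimizes $F_\mu$ and hence equals $\bar\mu$.
\end{proof}

\begin{lemma}\label{lem:atom}
Under Setup \eqref{eq:setup}, let $\mu\in\Mcal_2(Q)$, $x\in B(\mu)$ and $\mu(\{y\})>0$. Then exactly one geodesic joins $x$ to $y$.
\end{lemma}

In case (c) there is nothing to prove. Cases (a) and (b) are Theorems~1.4 and~7.6 of \citet{LH25}, which build on \citet{LB14}.

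We shall also use the following consequence of the Arzel\`a--Ascoli theorem. If $x_k\to x$ and $z_k\to z$, and exactly one geodesic joins $x$ to $z$, then any geodesics from $x_k$ to $z_k$ converge uniformly to it.

The absence of boundary enters through the next lemma. Recall that a continuous map is \emph{proper} if preimages of compact sets are compact.

\begin{lemma}\label{lem:degree}
Under Setup \eqref{eq:setup}, let $H:Q\times[0,1]\to Q$ be proper with $H(\cdot,0)=\mathrm{id}_Q$. Then $f:=H(\cdot,1)$ is surjective.
\end{lemma}

\begin{proof}
Let $n=\dim Q$. There is a dense open set $U\subset Q$ that is a topological $n$-manifold and whose complement $S$ has covering dimension at most $n-2$. In cases (a) and (c) take $U=Q$. In case (b) take the $(n,\delta)$-strained points for small $\delta$. As $Q$ has no boundary, the complement of this set has Hausdorff dimension at most $n-2$ \citep[9.4, 10.6 and 12.8]{BGP92}, and Hausdorff dimension bounds covering dimension.

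We use \v Cech cohomology $H_c^*$ with compact supports and coefficients in $\mathbb Z/2$ \citep{Bre97}. It is invariant under proper homotopies, so $f^*$ is the identity. Since $H_c^{n-1}(S)=0$, the exact sequence of the pair $(Q,S)$ shows that $H_c^n(U)\to H_c^n(Q)$ is injective.

Suppose that $f$ is not surjective. Its image is closed, so it misses an open coordinate ball $D\subset U$. By Poincar\'e duality, $H_c^n(D)\cong\mathbb Z/2$ injects into $H_c^n(U)$. Its generator therefore gives a nonzero class $\omega\in H_c^n(Q)$, which restricts to zero on $Q\setminus D$. As $f$ factors through $Q\setminus D$, we get $\omega=f^*\omega=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:extend}
Under Setup \eqref{eq:setup}, if $Q$ is uniquely geodesic, then it is extendable.
\end{lemma}

\begin{proof}
Fix $x$ and let $\gamma_z:[0,1]\to Q$ be the geodesic from $x$ to $z$. The map $H(z,\tau):=\gamma_z(1-\tau/2)$ is continuous. It is proper because $d(x,H(z,\tau))\ge d(x,z)/2$. By Lemma~\ref{lem:degree}, every $z$ is the midpoint of $x$ and some $z'$, and by uniqueness $\gamma_{z'}$ extends $\gamma_z$. Repeating this gives a ray.
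\end{proof}

Along rays, a failure of convexity is amplified by squaring the distance.

\begin{lemma}\label{lem:amplify}
Let $Q$ be extendable and $x_0,x_1,m\in Q$. If
\[
 \sup_{y\in Q}\bigl(2\,d(m,y)^2-d(x_0,y)^2-d(x_1,y)^2\bigr)<\infty,
\]
then \eqref{eq:convex} holds, and $m$ is a midpoint of $x_0$ and $x_1$.
\end{lemma}

\begin{proof}
Inequality \eqref{eq:convex} is trivial at the point $m$. Let $z\neq m$ and put
\[
 \theta:=2d(m,z)-d(x_0,z)-d(x_1,z).
\]
Choose a ray from $m$ through $z$, and let $y$ be its point at distance $r\ge d(m,z)$ from $m$. The numbers $e_i:=d(x_i,y)-r$ satisfy $|e_i|\le d(m,x_i)$ and $e_i\le d(x_i,z)-d(m,z)$. Hence
\begin{equation}\label{eq:ray}
 d(x_0,y)+d(x_1,y)\le 2r-\theta,
\end{equation}
and
\begin{align*}
 2d(m,y)^2-d(x_0,y)^2-d(x_1,y)^2&=-2r(e_0+e_1)-e_0^2-e_1^2\\
 &\ge 2r\theta-d(m,x_0)^2-d(m,x_1)^2.
\end{align*}
Letting $r\to\infty$ shows that $\theta\le0$, which is \eqref{eq:convex}. Taking $y=x_0$ and $y=x_1$ in \eqref{eq:convex} shows that $m$ is a midpoint.
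\end{proof}

\section{Three outliers and convexity}\label{sec:outliers}

\begin{proof}[Proof of Theorem~\ref{thm:outliers}]
Let $s$ be a continuous map satisfying \eqref{eq:selection}. We prove that condition (iii) of Theorem~\ref{thm:main} holds.

\emph{Steering the mean.}
Fix $y,a\in Q$. We claim that $f(b):=s(y,a,b)$ maps $Q$ onto $Q$. Put $E:=F_\mu+w_1d_y^2+w_2d_a^2$. This function is continuous and nonnegative, its sublevel sets are compact, and $f(b)$ minimizes $E+w_3d_b^2$. By Lemma~\ref{lem:atom} there is exactly one geodesic $\gamma_b:[0,1]\to Q$ from $b$ to $f(b)$. Therefore $H(b,\tau):=\gamma_b(\tau)$ is a continuous homotopy from the identity to $f$.

To see that $H$ is proper, let $z=H(b,\tau)$ lie in a compact set $K$, and put $x:=f(b)$. Since $d(z,b)\le d(x,b)$, minimality of $x$ gives $E(x)\le E(z)\le\max_KE$. So $x$ lies in a compact set depending only on $K$. If $d(x,b)\ge1$, let $x'$ be the point of $\gamma_b$ at distance one from $x$. Comparing $x$ with $x'$ gives
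\[
 w_3\bigl(2d(x,b)-1\bigr)\le E(x')-E(x)\le E(x').
\]
The right-hand side is bounded in terms of $K$, hence so is $d(x,b)$. Thus $H$ is proper, and the claim follows from Lemma~\ref{lem:degree}.

\emph{Uniqueness of geodesics.}
Given $x,a\in Q$, choose $b$ with $s(a,a,b)=x$. Then $x$ is a mean of a measure with an atom at $a$, and Lemma~\ref{lem:atom} shows that exactly one geodesic joins $x$ to $a$. So $Q$ is uniquely geodesic. By Lemma~\ref{lem:extend} it is extendable.

\emph{Two distant atoms become opposite.}
Let $x_0\neq x_1$ have midpoint $m$, and put $t:=d(m,x_0)$. Fix any $y\in Q$ and set
\[
 G:=F_\mu+w_1d_y^2,\qquad C:=\max_{d(x,m)\le t}\bigl(G(x)-G(m)\bigr)+(w_2+w_3)t^2.
\]
Choose a ray from $m$ through $x_0$. For integers $k\ge t$, let $a_k$ be its point at distance $k$ from $m$. By the first step there is $b_k$ with $s(y,a_k,b_k)=m$. With $L_k:=d(m,b_k)$, minimality of $m$ reads
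\begin{equation}\label{eq:min}
 G(m)-G(x)\le w_2\bigl(d(x,a_k)^2-k^2\bigr)+w_3\bigl(d(x,b_k)^2-L_k^2\bigr)\qquad\text{for all }x\in Q.
\end{equation}
Put $e_k:=d(x_0,b_k)-L_k\in[-t,t]$. As $d(x_0,a_k)=k-t$, the choice $x=x_0$ gives
\begin{equation}\label{eq:first}
 2w_2kt-C\le 2w_3L_ke_k.
\end{equation}
In particular $L_k\to\infty$. For large $k$, let $q_k$ be the point at distance $t$ from $m$ on the geodesic from $m$ to $b_k$. As $d(q_k,b_k)=L_k-t$ and $d(q_k,a_k)\le k+t$, the choice $x=q_k$ gives
\begin{equation}\label{eq:second}
 2w_3L_kt\le 2w_2kt+C.
\end{equation}
Adding \eqref{eq:first} and \eqref{eq:second} yields $w_3L_k(t-e_k)\le C$. Hence $e_k\to t$, and
\[
 d(x_0,q_k)\ge d(x_0,b_k)-d(q_k,b_k)=e_k+t\longrightarrow 2t.
\]
Every cluster point $q$ of $(q_k)$ thus satisfies $d(m,q)=t$ and $d(x_0,q)=2t$. So $q$ and $x_1$ are endpoints of geodesics of length $2t$ that both begin with the segment from $x_0$ to $m$. Geodesics do not branch, so $q=x_1$. We conclude that $q_k\to x_1$.

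\emph{Convexity.}
Add the inequalities \eqref{eq:min} for $x=x_0$ and $x=q_k$, and use
\[
 d(x_0,a_k)=k-t,\quad d(q_k,a_k)\le k+t,\quad d(q_k,b_k)=L_k-t,\quad d(x_0,b_k)\le L_k+t.
\]
The terms linear in $k$ and $L_k$ cancel, leaving
\begin{equation}\label{eq:sum}
 2G(m)-G(x_0)-G(q_k)\le 2(w_2+w_3)t^2.
\end{equation}
In the limit $k\to\infty$ we obtain
\[
 w_1\bigl(2d(m,y)^2-d(x_0,y)^2-d(x_1,y)^2\bigr)\le 2(w_2+w_3)t^2+F_\mu(x_0)+F_\mu(x_1).
\]
The right-hand side does not depend on $y$, so Lemma~\ref{lem:amplify} gives \eqref{eq:convex}. Every $d_y$ is thus midpoint convex along every geodesic, and by continuity it is convex. This proves (iii).

For the last assertion, suppose that all measures in \eqref{eq:selection} have a unique mean. After normalization they depend $W_2$-continuously on $(y_1,y_2,y_3)$. By Lemma~\ref{lem:continuity}, their means would then define a continuous map $s$.
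\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (i) implies (ii). Theorem~\ref{thm:outliers} with $\mu=0$ and $w_1=w_2=w_3=1$ shows that (ii) implies (iii).

\emph{From convexity to uniqueness.}
Assume (iii), and let $x_0\ne x_1$ have midpoint $m$. We claim that
\begin{equation}\label{eq:strict}
 2d(m,y)^2<d(x_0,y)^2+d(x_1,y)^2\qquad\text{for all }y\in Q.
\end{equation}
The argument follows the treatment of convex spheres in \citet[\S20]{Bus55}. The weak inequality follows from \eqref{eq:convex}. If equality holds, then $d(x_0,y)=d(x_1,y)=d(m,y)=:r$, and $r>0$. By Lemma~\ref{lem:extend} there is $y'$ with $d(y,y')=1$ and $d(m,y')=r+1$. Then
\[
 2(r+1)=2d(m,y')\le d(x_0,y')+d(x_1,y')\le2(r+1),
\]
and $d(x_i,y')=r+1$ for $i=0,1$. So there are geodesics of equal length from $y'$ to $x_0$ and to $x_1$ that share the segment from $y'$ to $y$. This contradicts nonbranching and proves \eqref{eq:strict}. Integration gives $2F_\mu(m)<F_\mu(x_0)+F_\mu(x_1)$ for every $\mu\in\Pcal_2(Q)$, so $x_0$ and $x_1$ cannot both be means. This is (i).

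\emph{The Riemannian case.}
The equivalence of (iii) and (iv) is well known, and we recall why. A complete manifold is uniquely geodesic if and only if it is simply connected and has no conjugate points. Both (iii) and (iv) imply this property. In its presence $d_y$ is smooth away from $y$. Along a unit speed geodesic $\gamma$ with $\gamma(0)=y$, the Hessian of $d_y$ annihilates $\gamma'$, and
\[
 \Hess d_y\bigl(J(r),J(r)\bigr)=\langle J'(r),J(r)\rangle\qquad(r>0)
\]
for all normal Jacobi fields with $J(0)=0$. So (iii) says that all these numbers are nonnegative, and (iv) says that they are positive for $J\ne0$.

Suppose that (iii) holds and that $\langle J'(r),J(r)\rangle=0$ for some $J\neq0$ and $r>0$. Extend $J$ by zero to $[-1,0]$. The resulting field on $[-1,r]$ has index form zero and is not a Jacobi field. By the index lemma, the Jacobi field $\tilde J$ with $\tilde J(-1)=0$ and $\tilde J(r)=J(r)$ has negative index form $\langle\tilde J'(r),\tilde J(r)\rangle$. This contradicts the convexity of $d_{\gamma(-1)}$.
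\end{proof}

\section{Mixtures and arbitrary metric spaces}\label{sec:metric}

In the next proposition and in the proof of Theorem~\ref{thm:metric}, $Q$ is any proper metric space. The necessity part of the proposition is an instance of the minimax principle of \citet{Ric17}. We give a direct proof.

\begin{proposition}\label{prop:mixtures}
Let $\Ccal\subset\Pcal_2(Q)$ be nonempty, convex and $W_2$-compact. Then $\Ccal\subset\Ucal$ if and only if for all $x_0\ne x_1$ in $Q$ there is $m\in Q$ with
\begin{equation}\label{eq:mixtures}
 2F_\mu(m)<F_\mu(x_0)+F_\mu(x_1)\qquad\text{for all }\mu\in\Ccal.
\end{equation}
In particular, all probability measures supported in a nonempty compact set $K\subset Q$ have unique means if and only if for all $x_0\ne x_1$ in $Q$ there is $m\in Q$ with
\begin{equation}\label{eq:support}
 2d(m,y)^2<d(x_0,y)^2+d(x_1,y)^2\qquad\text{for all }y\in K.
\end{equation}
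\end{proposition}

\begin{proof}
Inequality \eqref{eq:mixtures} prevents $x_0$ and $x_1$ from both being means. Conversely, let $\Ccal\subset\Ucal$ and $x_0\neq x_1$. The function
\[
 \Phi(x,\mu):=2F_\mu(x)-F_\mu(x_0)-F_\mu(x_1)
\]
is continuous, and it is affine in $\mu$. On $\Ccal$, the function $V(\mu):=\min_x\Phi(x,\mu)=\Phi(\bar\mu,\mu)$ is continuous by Lemma~\ref{lem:continuity} and negative by uniqueness. Let $\nu$ maximize $V$ on $\Ccal$, and put $m:=\bar\nu$.

For $\mu\in\Ccal$ and $0<\tau<1$, let $m_\tau$ be the mean of $\nu_\tau:=(1-\tau)\nu+\tau\mu$. Then
\[
 V(\nu)\ge V(\nu_\tau)=(1-\tau)\Phi(m_\tau,\nu)+\tau\Phi(m_\tau,\mu)\ge(1-\tau)V(\nu)+\tau\Phi(m_\tau,\mu),
\]
so $\Phi(m_\tau,\mu)\le V(\nu)$. As $\tau\to0$ we have $\nu_\tau\to\nu$ in $W_2$, and hence $m_\tau\to m$. Thus $\Phi(m,\mu)\le V(\nu)<0$, which is \eqref{eq:mixtures}. For the second statement, take for $\Ccal$ all probability measures on $K$.
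\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:metric}]
Fix a dense sequence $(y_j)$ in $Q$. Rapidly decreasing positive weights on its points define a measure $\mu_0\in\Pcal_2(Q)$ with full support. Mixing with $\mu_0$ shows that the measures with full support are $W_2$-dense. They form a convex set, so (i) implies (ii). Also (i) implies (iv), with $\mu=\mu_0$ and $\varepsilon=1/2$, and (v) implies (iii). In the remaining implications we may assume $x_0\neq x_1$.

\emph{From \textup{(ii)} to \textup{(iii)}.}
For $j\le k$ choose $\mu_{k,j}$ in the given convex dense set with $W_2(\mu_{k,j},\delta_{y_j})\le1/k$. Then
\[
 \bigl|F_{\mu_{k,j}}(x)^{1/2}-d(x,y_j)\bigr|\le1/k\qquad\text{for all }x\in Q.
\]
Proposition~\ref{prop:mixtures}, applied to the convex hull of $\mu_{k,1},\dots,\mu_{k,k}$, gives $m_k$ with
\[
 2F_{\mu_{k,j}}(m_k)<F_{\mu_{k,j}}(x_0)+F_{\mu_{k,j}}(x_1)\qquad(j\le k).
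\]
The case $j=1$ shows that $(m_k)$ is bounded. A cluster point $m$ satisfies \eqref{eq:criterion} at every $y_j$, and hence everywhere.

\emph{From \textup{(iii)} to \textup{(i)}.}
The inequality \eqref{eq:criterion} is strict at $y=m$, and so on a neighborhood of $m$. If $\mu$ has full support, then $2F_\mu(m)<F_\mu(x_0)+F_\mu(x_1)$. Thus $x_0$ and $x_1$ are not both means of $\mu$.

\emph{From \textup{(iv)} to \textup{(v)}.}
Apply Proposition~\ref{prop:mixtures} to the measures $(1-\varepsilon)\mu+\varepsilon\eta$ with $\eta$ supported in $\{y_1,\dots,y_k\}$. It gives $m_k$ with
\[
 \varepsilon\bigl(2d(m_k,y_j)^2-d(x_0,y_j)^2-d(x_1,y_j)^2\bigr)\le F_\mu(x_0)+F_\mu(x_1)\qquad(j\le k).
\]
Again $(m_k)$ is bounded. A cluster point $m$ satisfies this inequality with any $y\in Q$ in place of $y_j$. Now Lemma~\ref{lem:amplify} gives (v).
\end{proof}

Combining the three main theorems gives a dichotomy.

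\begin{corollary}\label{cor:dichotomy}
Under Setup \eqref{eq:setup}, either $\Ncal=\emptyset$ or all of the following hold.
\begin{enumerate}
\item $\Ncal$ is dense in $\Pcal_2(Q)$ in total variation. On no nonempty set that is open in this metric can a mean be selected continuously.
\item Every finite sample can be enlarged by three points to a sample with at least two means.
\item Every convex $W_2$-dense subset of $\Pcal_2(Q)$ meets $\Ncal$. In particular, on a Riemannian manifold, some smooth positive density has at least two means.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\Ncal\neq\emptyset$. By Theorem~\ref{thm:main}, Theorem~\ref{thm:outliers} applies. For $\mu\in\Pcal_2(Q)$ and $0<\varepsilon<1$, it gives a measure
\[
 (1-\varepsilon)\mu+\tfrac\varepsilon3(\delta_{y_1}+\delta_{y_2}+\delta_{y_3})\in\Ncal
\]
within total variation distance $\varepsilon$ of $\mu$. The statement on selections follows as in \citet{HL26}: if $x_0\neq x_1$ are means of $\nu$, then $(1-\varepsilon)\nu+\varepsilon\delta_{x_i}$ has $x_i$ as its only mean and tends to $\nu$ as $\varepsilon\to0$.

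Assertion (2) is Theorem~\ref{thm:outliers} with unit weights and $\mu$ a sum of Dirac measures. Finally, Theorem~\ref{thm:outliers} with $\mu$ of full support shows that condition (i) of Theorem~\ref{thm:metric} fails. Then condition (ii) of that theorem fails too, which is (3).
\end{proof}

\section{Sharpness, examples, and extensions}\label{sec:examples}

\subsection{Two points, curvature, and boundary}
The means of $(1-\lambda)\delta_x+\lambda\delta_z$ are the points at parameter $\lambda$ on geodesics from $x$ to $z$. So every measure with at most two atoms has a unique mean as soon as geodesics are unique. \citet{Gul75} constructed closed manifolds that have focal points but no conjugate points. On their universal covers all two-point measures have unique means, while $\Ncal$ is dense in total variation. Hence the number three is optimal in Theorems~\ref{thm:main} and~\ref{thm:outliers}. Gulliver also constructed manifolds without focal points whose curvature takes both signs. Their universal covers have $\Ncal=\emptyset$ without being CAT(0).

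Boundary cannot be allowed in Theorem~\ref{thm:main}. In the unit sphere $\mathbb S^n$, $n\ge2$, consider a cap $K=\{y:\langle y,o\rangle\ge c\}$ with $|o|=1$ and $0<c<1$. For $x_0\ne x_1$ in $\mathbb S^n$, the vector $v=(x_0+x_1)/2$ has length less than one. Choose $\tau>0$ such that $m:=v+\tau o$ is a unit vector. Then $\langle m,y\rangle>\langle v,y\rangle$ for $y\in K$. The function $\arccos^2$ is strictly decreasing and convex on $[-1,1]$, so \eqref{eq:support} holds. This recovers the known uniqueness of means for measures supported in $K$ \citep{Ken90,BF01}.

If $x_0,x_1\in K$, then $m\in K$. So the Alexandrov space $K$ itself has $\Ncal=\emptyset$. Yet its distance functions are not all convex once its radius exceeds $\pi/4$. The example also shows that, without extendability, \eqref{eq:criterion} does not imply \eqref{eq:convex}.

\subsection{Teichm\"uller spaces}
Let $\mathcal T$ be the Teichm\"uller space of a surface of finite type, with the Teichm\"uller metric. It is proper and homeomorphic to a Euclidean space. Geodesics are unique, and any two distinct points lie on exactly one Teichm\"uller line. So $\mathcal T$ is a straight space. In complex dimension one it is a hyperbolic plane.

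\begin{corollary}\label{cor:teich}
If $\dim_{\mathbb C}\mathcal T\ge2$, then some triple of marked Riemann surfaces in $\mathcal T$ has at least two Fr\'echet means, and all assertions of Corollary~\ref{cor:dichotomy} hold.
\end{corollary}

\begin{proof}
By \citet[Theorem~1.1]{FR18}, $\mathcal T$ contains a ball that is not convex. So condition (iii) of Theorem~\ref{thm:main} fails.
\end{proof}

Passing to approximate means does not restore continuity. In a straight space Lemma~\ref{lem:atom} is not needed, and every other use of minimality in the proof of Theorem~\ref{thm:outliers} tolerates a fixed additive error. Hence, if (iii) fails for a straight space $Q$, every continuous map $s:Q^3\to Q$ satisfies
\[
 \sup_{y\in Q^3}\Bigl(\sum_{i=1}^3d(s(y),y_i)^2-\min_{x\in Q}\sum_{i=1}^3d(x,y_i)^2\Bigr)=\infty.
\]

\subsection{Exponents other than two}
For $1\le p<\infty$ and a measure $\mu$ with finite $p$th moment, the \emph{$p$-means} of $\mu$ are the minimizers of $F_{\mu,p}(x):=\int_Qd(x,y)^p\,d\mu(y)$.

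\begin{theorem}\label{thm:p}
Let $1<p<\infty$. Theorem~\ref{thm:main} holds for $p$-means of measures with finite $p$th moment, with conditions \textup{(iii)} and \textup{(iv)} unchanged. So does Theorem~\ref{thm:outliers}, in cases \textup{(a)} and \textup{(c)}. In particular, under Setup \eqref{eq:setup}, whether all $p$-means are unique does not depend on $p$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:continuity} holds with the distance $W_p$. Lemma~\ref{lem:atom} holds for $p$-means in case (a) by \citet[Section~7]{LH25}, and it holds trivially whenever $Q$ is uniquely geodesic. In case (b) we need it only under condition (ii) of Theorem~\ref{thm:main}, which implies that geodesics are unique. Indeed, the $p$-means of $2\delta_x+\delta_z$ are the points at a fixed parameter in $(0,1)$ on geodesics from $x$ to $z$, and two such geodesics that meet there coincide by nonbranching.

The proof of \eqref{eq:strict} uses only that $r\mapsto r^2$ is increasing and strictly convex, so it carries over. The first two steps in the proof of Theorem~\ref{thm:outliers} carry over because $L^p-(L-1)^p\to\infty$ as $L\to\infty$. In the last two steps the right-hand side of \eqref{eq:sum} need no longer be bounded, so we let $y$ recede together with $a_k$.

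Suppose that $\theta:=2d(m,z)-d(x_0,z)-d(x_1,z)>0$ for some $z$. Let $y_k$ be the point at distance $r_k:=k/\log k$ from $m$ on a ray from $m$ through $z$, and put $G_k:=F_{\mu,p}+w_1d_{y_k}^p$. Choose $b_k$ with $s(y_k,a_k,b_k)=m$, and define $L_k$, $e_k$ and $q_k$ as before. Uniformly for $|e|\le t$,
\[
 (L+e)^p-L^p=pL^{p-1}e+O(L^{p-2})\qquad(L\to\infty).
\]
In particular, $G_k$ oscillates by $O(r_k^{p-1})=o(k^{p-1})$ on the closed ball of radius $t$ about $m$. Comparing $m$ with $x_0$ shows that $L_k\to\infty$. The comparisons with $x_0$ and with $q_k$ then give
\[
 w_2k^{p-1}\bigl(t-o(1)\bigr)\le w_3L_k^{p-1}\bigl(e_k+o(1)\bigr),\qquad
 w_3L_k^{p-1}\bigl(t-o(1)\bigr)\le w_2k^{p-1}\bigl(t+o(1)\bigr).
\]
As $e_k\le t$, we obtain $w_3L_k^{p-1}/(w_2k^{p-1})\to1$ and $e_k\to t$. As before, $q_k\to x_1$. The analogue of \eqref{eq:sum} is
\[
 2G_k(m)-G_k(x_0)-G_k(q_k)\le O(k^{p-2}).
\]
By \eqref{eq:ray} we have $d(x_0,y_k)+d(q_k,y_k)\le2r_k-\theta+o(1)$. So the left-hand side is at least $pw_1r_k^{p-1}(\theta-o(1))-O(1)$. This is impossible, because $r_k^{p-1}\to\infty$ and $k^{p-2}=o(r_k^{p-1})$.
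\end{proof}

Proposition~\ref{prop:mixtures} and the equivalence of (i)--(iii) in Theorem~\ref{thm:metric} hold for every $1\le p<\infty$, by the same proofs with $d^p$ and $W_p$ in place of $d^2$ and $W_2$. For $p=1$, inequality \eqref{eq:criterion} becomes \eqref{eq:convex}, so no extension of geodesics is needed.

\begin{corollary}\label{cor:median}
On a proper metric space, every probability measure with full support and finite first moment has a unique median if and only if any two points have a midpoint satisfying \eqref{eq:convex}.
\end{corollary}

\end{document}
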